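\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Extension of Baire Functions in Normal Spaces]{Extension of Baire Functions from Closed Subsets of Normal Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalenda and Spurn\'y asked whether every Baire one function on a closed
hereditarily Baire subset $Y$ of a normal space $X$ has a Baire one extension
to $X$. We show that the answer is positive if $X$ is paracompact. It is
negative in general, even if $X$ is first countable and collectionwise normal,
and also if $Y$ is locally compact and metrizable. We then determine, for every
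Baire class, exactly which functions can always be extended. A function on a
normal space $Y$ has an extension of class $\alpha\geq1$ to every normal space
containing $Y$ as a closed subset if and only if it factors through a function
of class $\alpha$ on a Polish space. For collectionwise normal spaces, the same
holds with complete metric spaces in place of Polish spaces.
\end{abstract}
\maketitle

Let $Y$ be a closed subset of a normal space $X$, and let $f:Y\to\mathbb{R}$ be
a Baire one function, so that $f$ is a pointwise limit of continuous functions
$f_k$. Each $f_k$ extends continuously to $X$, but the extensions need not
converge outside $Y$. If $X$ is metrizable, $f$ nevertheless has a Baire one
extension, and by a theorem of Kuratowski \cite[\S35, VI]{K} it is then enough
that $Y$ be a $G_\delta$ set. Kalenda and Spurn\'y \cite[Theorem 13]{KS} proved
that a Baire one function on a Lindel\"of, hereditarily Baire subspace of any
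completely regular space has a Baire one extension. (A space is
\emph{hereditarily Baire} if all of its closed subspaces are Baire spaces.)
They raised two questions in \cite{KS} about removing the Lindel\"of
assumption. Suppose that $f$ is a Baire one function on a hereditarily Baire
space $Y$.
\begin{enumerate}
\item[(I)] Does $f$ have a Baire one extension to the \v{C}ech--Stone
compactification $\beta Y$?
\item[(II)] If $Y$ is closed in a normal space $X$, does $f$ have a Baire one
extension to $X$?
\end{enumerate}
Karlova and Mykhaylyuk \cite{KM1,KM2} answered (I) negatively and described the
functions that extend to $\beta Y$. This does not decide (II), since a
noncompact $Y$ is not closed in $\beta Y$. As far as we know, (II) has remained
open. It is settled in this paper.

Write $\osc(f,A)=\diam f(A)$. A function $f:Y\to\mathbb{R}$ is
\emph{fragmented} if, for every $\varepsilon>0$, every nonempty $C\subseteq Y$
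meets an open set $U$ with $\osc(f,C\cap U)\leq\varepsilon$. A Baire one
function on a nonempty Baire space has a point of continuity. Hence Baire one
functions on hereditarily Baire spaces are fragmented. It is shown in
\cite{KM2} that a Baire one function on a Lindel\"of space extends to every
completely regular superspace precisely when it is fragmented.

Recall that the functions of class $0$ are the continuous ones, and that those
of class $\alpha$, $1\leq\alpha<\omega_1$, are the pointwise limits of
sequences of functions of lower classes. We say that $f:Y\to\mathbb{R}$
\emph{factors through $M$ in class $\alpha$} if $f=g\circ\pi$, where
$\pi:Y\to M$ is continuous and $g$ is a function of class $\alpha$ defined on
all of $M$. In \S1 we prove that a fragmented Baire one function on a
paracompact space factors through a complete metric space in class one. This
gives a positive answer to (II) for paracompact $X$. In \S2 we prove that
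factorization is necessary as well as sufficient for extension to all normal,
or all collectionwise normal, spaces in which $Y$ is closed. This is done for
every Baire class. The counterexamples to (II) are in \S3, which ends with a
description of the metrizable spaces $Y$ for which the answer is always
positive.

All spaces are completely regular and Hausdorff, and we follow \cite{E} for
general topology. We use the following standard facts. The Baire one functions
on a space form a vector lattice that is closed under uniform limits. Preimages
of open sets under a Baire one function are $F_\sigma$, and on a metric space
this property characterizes Baire one functions. In particular, every function
on a countable metric space is Baire one. We also need Dowker's theorem
\cite{Do}: \emph{a continuous map from a closed subset of a collectionwise
normal space into a Banach space has a continuous extension to the whole
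space.}

\section{Functions on Paracompact Spaces}

\begin{proposition}\label{P1}
Every fragmented Baire one function on a paracompact space factors through a
complete metric space in class one.
\end{proposition}

Let $f:Y\to\mathbb{R}$, and let $\pi$ be a continuous map of $Y$ into a metric
space. Preimages of open sets under $\pi$ will be called \emph{$\pi$-open}. We
say that $\pi$ \emph{$\varepsilon$-fragments $f$ on $A\subseteq Y$} if every
nonempty $C\subseteq A$ meets a $\pi$-open set $U$ with
$\osc(f,C\cap U)\leq\varepsilon$.

The first lemma is proved by pasting approximations along a well-ordered family
of open sets and summing a series of corrections. This is the method of Leung
and Tang \cite[\S1]{LT}; see also \cite[\S2]{KM1}. Families of uncountable
length are handled by an argument of Montgomery \cite{M}.

\begin{lemma}\label{L1}
Let $\pi$ be a continuous map of $Y$ into a metric space $M$ that
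$\varepsilon$-fragments $f$ on $Y$ for all $\varepsilon>0$. Then $f=g\circ\pi$
for some Baire one function $g$ on $M$.
\end{lemma}

\begin{proof}
Fix $n\in\mathbb{N}$. Apply the hypothesis recursively to the part of $Y$ that
is not yet covered. We obtain open sets $O_\xi\subseteq M$, $\xi<\tau$, such
that, with
\[
L_\xi=O_\xi\smallsetminus\bigcup_{\eta<\xi}O_\eta,
\]
the sets $\pi^{-1}(L_\xi)$ are nonempty, cover $Y$, and satisfy
$\osc(f,\pi^{-1}(L_\xi))\leq2^{-n}$. On $L_\xi$, let $g_n$ be constant and equal
to one of the values of $f$ on $\pi^{-1}(L_\xi)$. On the closed set
$M\smallsetminus\bigcup_\xi O_\xi$, let $g_n=0$. Then
$|g_n\circ\pi-f|\leq2^{-n}$.

Each $L_\xi$ is the union of the closed sets
\[
L_{\xi,k}=\{m\in L_\xi:B(m,1/k)\subseteq O_\xi\},\qquad k\in\mathbb{N}.
\]
For fixed $k$, points in different sets $L_{\xi,k}$ are at least $1/k$ apart.
Thus the union of any collection of the sets $L_\xi$ is $F_\sigma$, and $g_n$
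is Baire one.

Let $h_n$ be the truncation of $g_{n+1}-g_n$ to the interval
$[-2^{1-n},2^{1-n}]$. The function $g=g_1+\sum_nh_n$ is Baire one, since the
series converges uniformly. On $\pi(Y)$ we have $h_n=g_{n+1}-g_n$. Therefore
$g\circ\pi=\lim_ng_n\circ\pi=f$.
\end{proof}

The following way of combining maps will be used here and in \S2. Let
$(U_i)_{i\in I}$ be a $\sigma$-locally finite family of cozero sets in $Y$, say
$U_i=\{\varphi_i>0\}$ with $\varphi_i:Y\to[0,1]$ continuous. Let $\psi_i$ be a
continuous map of $Y$ into the closed unit ball of a Banach space $E_i$.
Partition $I$ into sets $I_k$, $k\in\mathbb{N}$, on each of which the family is
locally finite, and define
\begin{equation}\label{glue}
\pi:Y\to Z=\prod_k\Big(\bigoplus_{i\in I_k}(\mathbb{R}\times E_i)\Big)_{c_0},
\qquad
\pi(y)=\big(\varphi_i(y),\varphi_i(y)\psi_i(y)\big)_{i\in I}.
\end{equation}
By local finiteness, $\pi$ is continuous. The space $Z$ is completely
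metrizable. It is separable if $I$ is countable and all $E_i$ are separable.

Now fix $f$ and $\varepsilon>0$. Call $A\subseteq Y$ \emph{tame} if some
continuous map of $Y$ into a metric space $\varepsilon$-fragments $f$ on $A$.
Subsets of tame sets are tame, and so is every $A$ with
$\osc(f,A)\leq\varepsilon$.

\begin{lemma}\label{L2}
A set $A\subseteq Y$ is tame in each of the following cases.

(a) $A$ is covered by a $\sigma$-locally finite family $(U_i)$ of cozero sets
of $Y$, and every $A\cap U_i$ is tame.

(b) $A\cap V$ and $A\smallsetminus V$ are tame for some cozero set $V$.
\end{lemma}

\begin{proof}
(a) Choose $\psi_i$ that $\varepsilon$-fragments $f$ on $A\cap U_i$. Every metric
space is homeomorphic to a subset of the unit ball of a Banach space, so we may
form the map $\pi$ of (\ref{glue}). If $U$ is $\psi_i$-open, then $U_i\cap U$ is
$\pi$-open. Given a nonempty $C\subseteq A$, choose $i$ with
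$C\cap U_i\neq\emptyset$ and apply the property of $\psi_i$ to $C\cap U_i$.

(b) Let $V=\{\varphi>0\}$, and let $\psi_1,\psi_2$ $\varepsilon$-fragment $f$ on
$A\cap V$ and $A\smallsetminus V$ respectively. Put
$\pi=(\varphi,\psi_1,\psi_2)$. If a nonempty $C\subseteq A$ meets the $\pi$-open
set $V$, apply the property of $\psi_1$ to $C\cap V$. Otherwise apply that of
$\psi_2$ to $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Let $f$ be a fragmented Baire one function on a paracompact space $Y$. Fix
$\varepsilon>0$ and let $W$ be the union of all tame open sets.

If $A\subseteq W$ is closed in $Y$, then $Y\smallsetminus A$ and the tame open
sets cover $Y$. This cover has a locally finite refinement by cozero sets, so
$A$ is tame by Lemma \ref{L2}(a). A cozero set $\{\varphi>0\}\subseteq W$ is the
union of the cozero sets $\{\varphi>1/k\}$, whose closures lie in $W$. By Lemma
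\ref{L2}(a) again, every cozero set contained in $W$ is tame.

We claim that $W=Y$. Otherwise $P=Y\smallsetminus W$ is nonempty. Since $f$ is
fragmented, there are a cozero set $U$ meeting $P$ and a closed interval $J$ of
length $\varepsilon$ with $f(P\cap U)\subseteq J$. Since $f$ is Baire one,
$U\smallsetminus f^{-1}(J)$ is an $F_\sigma$ set, and it is contained in $W$. By
normality, each of its countably many closed pieces lies in a cozero set
contained in $W$. Taking the union, we find a cozero set $V$ with
\[
U\smallsetminus f^{-1}(J)\subseteq V\subseteq W.
\]
The set $U\cap V$ is tame by the preceding paragraph. The set
$U\smallsetminus V$ is tame because $f$ maps it into $J$. By Lemma \ref{L2}(b),
$U$ is tame. Hence $U\subseteq W$, although $U$ meets $P$. This proves the claim.

It follows that $Y$ is tame. For each $n$, choose a continuous map $\pi_n$ of
$Y$ into a complete metric space $M_n$ that $(1/n)$-fragments $f$ on $Y$. Now
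apply Lemma \ref{L1} to $(\pi_n):Y\to\prod_nM_n$.
\end{proof}

\begin{proposition}\label{P2}
Let $Y$ be closed in $X$, let $1\leq\alpha<\omega_1$, and suppose that
$f:Y\to\mathbb{R}$ factors through $M$ in class $\alpha$. Assume either that $X$
is normal and $M$ is Polish, or that $X$ is collectionwise normal and $M$ is
completely metrizable. Then $f$ has an extension of class $\alpha$ to $X$.
\end{proposition}

\begin{proof}
Write $f=g\circ\pi$. Embed $M$ as a closed subset of $L$, where
$L=\mathbb{R}^{\mathbb{N}}$ in the first case and $L$ is a Banach space in the
second. By the theorem of Tietze or that of Dowker, $\pi$ has a continuous
extension $\tilde\pi:X\to L$.

Let $\tilde g$ equal $g$ on $M$ and $0$ on $L\smallsetminus M$. If $g$ is the
pointwise limit of continuous functions $g_k$, extend them to continuous
functions $G_k$ on $L$. Then
\[
\tilde g=\lim_k\,\max\{0,1-k\,d(\cdot,M)\}\,G_k .
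\]
Thus extension by zero preserves class one. By induction it preserves every
class $\alpha\geq1$. The function $\tilde g\circ\tilde\pi$ is the required
extension.
\end{proof}

Propositions \ref{P1} and \ref{P2} give the positive part of the answer to (II).

\begin{theorem}\label{T1}
Let $Y$ be a closed paracompact subspace of a collectionwise normal space $X$.
Every fragmented Baire one function on $Y$ has a Baire one extension to $X$. In
particular, every Baire one function on a closed hereditarily Baire subset of a
paracompact space has a Baire one extension.
\end{theorem}

\section{Functions That Can Always Be Extended}

The purpose of this section is to prove the converse of Proposition \ref{P2}.

\begin{theorem}\label{T2}
Let $f:Y\to\mathbb{R}$ and $1\leq\alpha<\omega_1$.

(a) Suppose that $Y$ is normal. Then $f$ has an extension of class $\alpha$ to
every normal space containing $Y$ as a closed subspace if and only if $f$
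factors through a Polish space in class $\alpha$.

(b) Suppose that $Y$ is collectionwise normal. Then $f$ has an extension of
class $\alpha$ to every collectionwise normal space containing $Y$ as a closed
subspace if and only if $f$ factors through a complete metric space in class
$\alpha$.
\end{theorem}

Every Baire function factors through a separable metric space, so the issue is
completeness. It is supplied by the next proposition. Let $D$ be the closed unit
ball of a Banach space $E$, let $\Gamma$ be any set, and give $K=D^\Gamma$ the
product topology.

\begin{proposition}\label{P3}
Let $u$ be a map of $K$ into a metric space $N$ that is continuous at each
point of a set $Y\subseteq K$. There are a completely metrizable space $M$ and
continuous maps $\pi:Y\to M$ and $h:M\to N$ such that $u_{|Y}=h\circ\pi$. If $E$
is separable, then $M$ can be chosen to be Polish.
\end{proposition}

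Note that $N$ is not assumed to be complete, and that nothing is assumed about
the continuity of $u$ at points outside $Y$. The proof uses $\Delta$-systems, a
standard tool for results on dependence on countably many coordinates such as
Bockstein's theorem \cite{Bo}.

Fix a base $\mathcal V=\bigcup_j\mathcal V_j$ of nonempty open subsets of $D$,
with each $\mathcal V_j$ locally finite. If $E$ is separable, take $\mathcal V$
countable. A \emph{box} is a function $r$ from a finite subset of $\Gamma$ into
$\mathcal V$. It determines the nonempty open set
\[
[r]=\{x\in K:x(\gamma)\in r(\gamma)\text{ for all }\gamma\in\dom r\}.
\]
We write $r\subseteq b$ if the box $b$ extends $r$; in that case
$[b]\subseteq[r]$. A \emph{$\Delta$-system with root $r$} is a set of boxes
$b\supseteq r$ for which the sets $\dom b\smallsetminus\dom r$ are pairwise
disjoint.

\begin{lemma}\label{L3}
If a set $\mathcal R$ of boxes contains no uncountable $\Delta$-system, then the
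family $([r])_{r\in\mathcal R}$ is $\sigma$-locally finite in $K$. If in addition
$\mathcal V$ is countable, then $\mathcal R$ is countable.
\end{lemma}

\begin{proof}
We may assume that all domains have the same size $k$. We use induction on $k$,
the case $k=0$ being trivial. Let $k\geq1$. A maximal subset of $\mathcal R$ with
pairwise disjoint domains is a $\Delta$-system and hence countable. The union
$T$ of these domains is a countable set that meets the domain of every member of
$\mathcal R$. It therefore suffices to fix $\gamma\in T$ and $j$, and to consider
those $r\in\mathcal R$ with $\gamma\in\dom r$ and $r(\gamma)\in\mathcal V_j$.

For $V\in\mathcal V_j$, let $\mathcal R_V$ be obtained from
$\{r\in\mathcal R:r(\gamma)=V\}$ by deleting $\gamma$ from each domain. It
contains no uncountable $\Delta$-system. By the inductive hypothesis,
$\mathcal R_V=\bigcup_l\mathcal R_{V,l}$ with each
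$([s])_{s\in\mathcal R_{V,l}}$ locally finite. For fixed $l$, the sets
\[
\{x:x(\gamma)\in V\}\cap[s],\qquad V\in\mathcal V_j,\ s\in\mathcal R_{V,l},
\]
form a locally finite family, because $\mathcal V_j$ is locally finite. This
proves the first assertion. The same induction proves the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
Let $\mathcal B_n$ be the set of boxes $b$ with $\diam u([b])\leq2^{-n}$. By
hypothesis, the sets $[b]$, $b\in\mathcal B_n$, cover $Y$. Call a box $r$ an
\emph{$n$-root} if for every countable $T\subseteq\Gamma$ there is
$b\in\mathcal B_n$ with
\[
r\subseteq b\quad\text{and}\quad(\dom b\smallsetminus\dom r)\cap T=\emptyset.
\]
Let $\mathcal R_n$ be the set of $n$-roots that are minimal under inclusion.
Every member of $\mathcal B_n$ is an $n$-root and so extends a member of
$\mathcal R_n$. Thus the sets $[r]$, $r\in\mathcal R_n$, also cover $Y$.

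Suppose that $\mathcal R_n$ contains an uncountable $\Delta$-system with root
$r$. Given a countable $T$, choose a member $s$ of the system such that
$\dom s\smallsetminus\dom r$ misses $T$. Then choose $b\in\mathcal B_n$ extending
$s$ such that $\dom b\smallsetminus\dom s$ misses $T$. This shows that $r$ is an
$n$-root, which contradicts the minimality of the members of the system. Hence
Lemma \ref{L3} applies to $\mathcal R_n$.

For $r\in\mathcal R_n$, put
\[
A_{n,r}=\bigcup\{u([b]):b\in\mathcal B_n,\ [b]\cap[r]\neq\emptyset\}.
\]
We claim that
\begin{equation}\label{diam}
u(Y\cap[r])\subseteq A_{n,r}\quad\text{and}\quad\diam A_{n,r}\leq3\cdot2^{-n}.
\end{equation}
The inclusion is clear. Let $b_1,b_2\in\mathcal B_n$ be such that $[b_1]$ and
$[b_2]$ meet $[r]$. Choose $b\in\mathcal B_n$ extending $r$ such that
$\dom b\smallsetminus\dom r$ misses $\dom b_1\cup\dom b_2$. By changing a point of
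$[b_i]\cap[r]$ on $\dom b\smallsetminus\dom r$, we obtain a point of
$[b_i]\cap[b]$. So $u([b])$ meets both $u([b_1])$ and $u([b_2])$, and the claim
follows.

Let $I=\{(n,r):n\in\mathbb{N},\ r\in\mathcal R_n\}$. For $(n,r)\in I$, choose a
continuous function $\varphi_{n,r}:K\to[0,1]$ that depends only on the
coordinates in $\dom r$ and satisfies $\{\varphi_{n,r}>0\}=[r]$. Let
$\psi_{n,r}(x)=x_{|\dom r}$, regarded as an element of $E^{\dom r}$ with the
maximum norm. By Lemma \ref{L3}, formula (\ref{glue}) defines a continuous map
$\pi$ of $K$ into a completely metrizable space $Z$, which is separable if $E$
is. Let $Z_{n,r}$ be the open set of points of $Z$ whose real coordinate with
index $(n,r)$ is positive. Thus $\pi^{-1}(Z_{n,r})=[r]$. Set
\[
M=\overline{\pi(Y)}\cap\bigcap_n\bigcup_{r\in\mathcal R_n}Z_{n,r}.
\]
This is a $G_\delta$ subset of $Z$, so it is completely metrizable. It contains
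$\pi(Y)$.

Let $m\in M$, and let $(y_k)$ be any sequence in $Y$ with $\pi(y_k)\to m$. We
show that $(u(y_k))$ converges in $N$. Choose $r_n\in\mathcal R_n$ with
$m\in Z_{n,r_n}$, and let $T=\bigcup_n\dom r_n$. For each $n$, the numbers
$\varphi_{n,r_n}(y_k)$ tend to a positive limit and the vectors
$\varphi_{n,r_n}(y_k)\psi_{n,r_n}(y_k)$ converge. Hence
$x(\gamma)=\lim_ky_k(\gamma)$ exists in $D$ for every $\gamma\in T$. However $x$
is defined outside $T$, we have $\varphi_{n,r_n}(x)>0$, that is, $x\in[r_n]$, for
all $n$.

Recursively choose $b_n\in\mathcal B_n$ extending $r_n$ so that
\[
(\dom b_n\smallsetminus\dom r_n)\cap\Big(T\cup\bigcup_{i<n}\dom b_i\Big)=\emptyset.
\]
The sets $\dom b_n\smallsetminus\dom r_n$ are disjoint from $T$ and from one
another. We can therefore define the remaining coordinates of $x$ so that
$x\in[b_n]$ for all $n$. Then $u(x)\in A_{n,r_n}$. Also $y_k\in[r_n]$ for large
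$k$. By (\ref{diam}),
\[
\limsup_kd(u(y_k),u(x))\leq3\cdot2^{-n}\quad\text{for all }n.
\]
Thus $u(y_k)\to u(x)$.

By interlacing two sequences, we see that the limit depends only on $m$. Denote
it by $h(m)$. Constant sequences show that $h\circ\pi=u$ on $Y$. Finally, let
$m_k\to m$ in $M$. Choose $y_k\in Y$ such that $\pi(y_k)$ is within $1/k$ of
$m_k$ and $u(y_k)$ is within $1/k$ of $h(m_k)$. Then $\pi(y_k)\to m$, so
$u(y_k)\to h(m)$ and hence $h(m_k)\to h(m)$. Therefore $h$ is continuous.
\end{proof}

To apply the proposition we use a construction of Bing \cite{Bi} and Hanner
\cite{H}; see \cite[5.1.22]{E}. If $Y$ is a subspace of any space $S$, let $S_Y$
be the set $S$ with open sets $U\cup A$, where $U$ is open in $S$ and
$A\subseteq S\smallsetminus Y$. Then $Y$ is a closed subspace of $S_Y$ with its
original topology, and all other points are isolated. A continuous map on $S_Y$,
regarded as a map on $S$, is continuous at each point of $Y$.

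\begin{lemma}\label{L4}
Let $(F_i)$ be a discrete family of closed subsets of $S_Y$. If the sets
$F_i\cap Y$ have pairwise disjoint open neighborhoods $U_i$ in $S$, then the sets
$F_i$ have pairwise disjoint open neighborhoods in $S_Y$.
\end{lemma}

\begin{proof}
Take the sets $(U_i\cup F_i)\smallsetminus\bigcup_{j\neq i}F_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Sufficiency is Proposition \ref{P2}. For necessity, let $E=\mathbb{R}$ in case
(a) and $E=\ell^2(Y)$ in case (b). Let $\Gamma$ be the set of all continuous maps
of $Y$ into $D$. Identify $Y$ with a subspace of $K=D^\Gamma$ by means of the
embedding $y\mapsto(\gamma(y))_{\gamma\in\Gamma}$, and put $X=K_Y$.

In case (a), let $F_1,F_2$ be disjoint closed subsets of $X$. Some
$\gamma\in\Gamma$ equals $-1$ on $F_1\cap Y$ and $1$ on $F_2\cap Y$. Applying
Lemma \ref{L4} with the sets $\{x:x(\gamma)<0\}$ and $\{x:x(\gamma)>0\}$, we see
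that $X$ is normal.

In case (b), let $(F_i)$ be a discrete family of closed subsets of $X$. Whenever
$F_i$ meets $Y$, pick $y_i\in F_i\cap Y$. By Dowker's theorem, followed by the
radial retraction onto $D$, some $\gamma\in\Gamma$ equals the unit vector
$e_{y_i}$ on $F_i\cap Y$ for all such $i$. The sets
$\{x:\|x(\gamma)-e_{y_i}\|<1/2\}$ are pairwise disjoint. By Lemma \ref{L4}, $X$
is collectionwise normal.

In either case, let $F$ be an extension of $f$ to $X$ of class $\alpha$. It is
obtained by iterated limits from countably many continuous functions $u_k$. Put
$u=(u_k):X\to\mathbb{R}^{\mathbb{N}}$ and $N=u(X)$. The same iterated limits,
applied to the coordinate functions, define a function $G$ of class $\alpha$ on
$N$ with $F=G\circ u$. As a map of $K$ into $N$, $u$ is continuous at each point
of $Y$. Take $M$, $\pi$ and $h$ from Proposition \ref{P3}. Then $G\circ h$ is of
class $\alpha$ on $M$, and $f=(G\circ h)\circ\pi$.
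\end{proof}

For normal $Y$, this links the two questions of Kalenda and Spurn\'y.

\begin{corollary}\label{C1}
A function on a normal space $Y$ has a Baire one extension to every normal
space containing $Y$ as a closed subspace if and only if it has a Baire one
extension to $\beta Y$.
\end{corollary}

\begin{proof}
As in the last proof, a Baire one function on $\beta Y$ factors in class one
through a continuous image of $\beta Y$ in $\mathbb{R}^{\mathbb{N}}$. This image
is compact, hence Polish. Conversely, let $f=g\circ\pi$, with $g$ Baire one on a
Polish space $M$. Embed $M$ as a $G_\delta$ set in the Hilbert cube. By
Kuratowski's theorem, $g$ has a Baire one extension to the cube. Compose it with
the continuous extension of $\pi$ to $\beta Y$. Thus the second condition is
equivalent to factorization through a Polish space, and Theorem \ref{T2}(a)
applies.
\end{proof}

We can also show that the hypothesis on the function in Theorem \ref{T1} is
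the right one.

\begin{corollary}\label{C2}
A Baire one function on a paracompact space $Y$ has a Baire one extension to
every paracompact space containing $Y$ as a closed subspace if and only if it is
fragmented.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem \ref{T1}. For necessity, we check that the
collectionwise normal space $X$ in the proof of Theorem \ref{T2}(b) is
paracompact. Let $\mathcal U$ be an open cover of $X$. Its trace on $Y$ has a
$\sigma$-discrete closed refinement. By collectionwise normality, this expands to
a $\sigma$-discrete family of open subsets of $X$, each contained in a member of
$\mathcal U$. The points left uncovered are isolated and form a closed set, so
their singletons form one more discrete open family. Thus $\mathcal U$ has a
$\sigma$-discrete open refinement, and $X$ is paracompact \cite[5.1.11]{E}.

By that proof, a function with a Baire one extension to $X$ has the form
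$g\circ\pi$, where $g$ is Baire one on a complete metric space. Since $g$ is
fragmented and $\pi$ is continuous, $g\circ\pi$ is fragmented.
\end{proof}

\section{Functions with No Extension}

The next example answers (II) negatively and shows that the paracompactness of
$Y$ cannot be dropped from Theorem \ref{T1}. Recall that a space is
\emph{scattered} if each of its nonempty subsets has an isolated point. Such a
space is hereditarily Baire, and so are all of its subspaces.

\begin{example}\label{Ex1}
There are a first countable, scattered, collectionwise normal space $X$, a closed
set $Y\subseteq X$ and a Baire one function $f:Y\to\{0,1\}$ that has no Baire one
extension to $X$.
\end{example}

\begin{proof}
Partition $\omega_1$ into stationary sets $S_q$, $q\in\mathbb{Q}$. Give
$\omega_1$ the order topology and put
\[
Y=\bigcup_{q\in\mathbb{Q}}S_q\times\{q\},\qquad X=(\omega_1\times\mathbb{R})_Y.
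\]
Clearly $X$ is first countable. The first coordinate is a continuous injection
of $Y$ into $\omega_1$. Hence $Y$ is scattered, and so is $X$.

For $A\subseteq Y$, let $A^*$ be the set of $q\in\mathbb{Q}$ such that
$A\cap(\omega_1\times V)$ is uncountable for every neighborhood $V$ of $q$. The
set $A^*$ is closed in $\mathbb{Q}$, and $A\smallsetminus(\omega_1\times A^*)$ is
countable. Let $q\in A^*$. For each open interval $V\ni q$ with rational
endpoints, the cluster points of the projection of $A\cap(\omega_1\times V)$ to
$\omega_1$ form a closed unbounded set. Intersecting these countably many sets,
we get a closed unbounded set $C$ such that $(\lambda,q)$ is a cluster point of
$A$ for every $\lambda\in C\cap S_q$. Since $S_q$ is stationary, this has two
consequences.
\begin{enumerate}
\item[(i)] Every uncountable subset of $Y$ has a cluster point in $Y$.
\item[(ii)] If $A,B$ are disjoint closed subsets of $Y$, then
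$A^*\cap B^*=\emptyset$.
\end{enumerate}

Let $A,B$ be as in (ii). Disjoint relatively closed subsets of a subspace of a
metric space have disjoint open neighborhoods in the whole space. So there are
disjoint open sets $V\supseteq A^*$ and $W\supseteq B^*$ in $\mathbb{R}$. For some
$\alpha<\omega_1$, the parts of $A$ and $B$ with first coordinate greater than
$\alpha$ lie in $(\alpha,\omega_1)\times V$ and $(\alpha,\omega_1)\times W$
respectively. The remaining parts have disjoint open neighborhoods in the clopen
metrizable set $[0,\alpha]\times\mathbb{R}$. By Lemma \ref{L4}, $X$ is normal.

By (i), only countably many members of a discrete family of closed subsets of
$X$ can meet $Y$. These have pairwise disjoint open neighborhoods, since $X$ is
normal. The other members are open, and their union is closed and may be removed
from those neighborhoods. Thus $X$ is collectionwise normal.

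Partition $\mathbb{Q}$ into dense sets $Q_0$ and $Q_1$. Define $f$ on $Y$ by
$f(\lambda,q)=i$ if $q\in Q_i$. It is the composition of a continuous map into
$\mathbb{Q}$ with a function on $\mathbb{Q}$, so it is Baire one. Suppose that $F$
is a Baire one extension of $f$ to $X$. For $i=0,1$, write
$F^{-1}(i)=\bigcap_nU_{i,n}$ with $U_{i,n}$ open in $X$.

Fix $q\in Q_i$ and $n$. For every nonzero $\lambda\in S_q$, the set $U_{i,n}$
contains a set $(\beta,\lambda]\times V$, where $\beta<\lambda$ and $V\ni q$ is an
open interval with rational endpoints. By the pressing down lemma, the same pair
$(\beta_{q,n},V_{q,n})$ serves for uncountably many $\lambda$. Hence
\[
(\beta_{q,n},\omega_1)\times V_{q,n}\subseteq U_{i,n}.
\]
Take $\lambda<\omega_1$ greater than all $\beta_{q,n}$. Then $F(\lambda,t)=i$ for
all $t$ in the dense $G_\delta$ set $\bigcap_n\bigcup_{q\in Q_i}V_{q,n}$. By the
Baire category theorem, the sets for $i=0$ and $i=1$ have a common point. This is
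a contradiction.
\end{proof}

When $Y$ is metrizable and hereditarily Baire, Theorem \ref{T1} provides
extensions to all collectionwise normal spaces in which $Y$ is closed. We finish
by determining when normality alone is enough. For this we use the oscillation
derivation of Kechris and Louveau \cite{KL}. Given $f:Y\to\mathbb{R}$ and
$\varepsilon>0$, let $P^0(f,\varepsilon)=Y$. Let $P^{\xi+1}(f,\varepsilon)$ consist
of the points of $P^\xi(f,\varepsilon)$ all of whose neighborhoods $U$ satisfy
$\osc(f,U\cap P^\xi(f,\varepsilon))>\varepsilon$, and take intersections at limit
ordinals. These sets are closed. If $f$ is fragmented, they decrease strictly
until they become empty. The following lemma is essentially the metrizable case
of the criterion in \cite{KM1}.

\begin{lemma}\label{L5}
A function $f$ on a metrizable space $Y$ factors through a Polish space in class
one if and only if for every $\varepsilon>0$ there is $\xi<\omega_1$ with
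$P^\xi(f,\varepsilon)=\emptyset$.
\end{lemma}

\begin{proof}
Let $f=g\circ\pi$, with $g$ Baire one on a Polish space. By induction,
$\pi(P^\xi(f,\varepsilon))\subseteq P^\xi(g,\varepsilon)$. The latter set is empty
for some countable $\xi$, since a strictly decreasing well-ordered family of
closed sets in a separable metric space is countable.

Conversely, choose $\tau<\omega_1$ with $P^\tau(f,1/n)=\emptyset$ for all $n$. For
$\xi<\tau$ and a closed interval $J$ of length $2/n$ with rational endpoints, let
$O_{n,\xi,J}$ be the union of all open sets $U$ with
$f(U\cap P^\xi(f,1/n))\subseteq J$. These are countably many cozero sets, so they
are all $\pi$-open for some continuous $\pi:Y\to\mathbb{R}^{\mathbb{N}}$. Given $n$
and a nonempty $C\subseteq Y$, there is $\xi<\tau$ such that $C$ is contained in
$P^\xi(f,1/n)$ but not in $P^{\xi+1}(f,1/n)$. Then $C$ meets some $O_{n,\xi,J}$,
and $f(C\cap O_{n,\xi,J})\subseteq J$. Thus Lemma \ref{L1} applies.
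\end{proof}

Denote the Cantor--Bendixson derivatives of a space $Y$ by $Y^{(\alpha)}$. The
empty space counts as separable.

\begin{theorem}\label{T3}
The following are equivalent for a metrizable space $Y$.

(a) Every Baire one function on $Y$ has a Baire one extension to every normal
space containing $Y$ as a closed subspace.

(b) $Y$ is hereditarily Baire, and $Y^{(\alpha)}$ is separable for some
$\alpha<\omega_1$.
\end{theorem}

\begin{proof}
By Theorem \ref{T2}(a), condition (a) says that every Baire one function on $Y$
satisfies the criterion of Lemma \ref{L5}.

Assume (b) and let $f$ be Baire one. By induction,
$P^\xi(f,\varepsilon)\subseteq Y^{(\xi)}$, so $P^\alpha(f,\varepsilon)$ is
separable. Since $f$ is fragmented, the derivation reaches the empty set after
countably many further steps. This proves (a).

If $Y$ is not hereditarily Baire, it contains a closed copy of $\mathbb{Q}$. This
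is a theorem of Hurewicz, valid for all first countable regular spaces \cite{vD}.
Take a subset of the copy that is dense and has dense complement in the copy. Its
characteristic function is Baire one on $Y$ and is not fragmented. So (a) fails.

It remains to consider the case where no $Y^{(\alpha)}$, $\alpha<\omega_1$, is
separable. Fix a compatible metric $d$. Each $Y^{(\alpha)}$ contains an
uncountable $(1/n)$-separated set for some $n$. Since the sets $Y^{(\alpha)}$
decrease, a single value $\delta=1/n$ works for all $\alpha<\omega_1$. An open
ball of radius $\delta/2$ contains at most one point of a $\delta$-separated set.
We can therefore choose points $y_\alpha\in Y^{(\alpha)}$, $\alpha<\omega_1$, at
mutual distances at least $\delta/2$.

We claim that if $\alpha<\omega_1$, $y\in Y^{(\alpha)}$ and $\rho>0$, there is a
countable compact set $H\subseteq B(y,\rho)$ with $y\in H^{(\alpha)}$. For
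$\alpha=0$, take $H=\{y\}$. For $\alpha>0$, choose a nondecreasing sequence
$(\alpha_k)$ with $\sup_k(\alpha_k+1)=\alpha$, and points
$z_k\in Y^{(\alpha_k)}\cap B(y,\rho/2)$, different from $y$, that converge to $y$.
By induction there are countable compact sets $H_k\subseteq B(z_k,d(y,z_k)/2)$
with $z_k\in H_k^{(\alpha_k)}$. Then $H=\{y\}\cup\bigcup_kH_k$ is as required.

Apply the claim to each $y_\alpha$ with $\rho=\delta/8$, and let $L$ be the union
of the resulting sets. It is closed in $Y$ and is a topological sum of countable
compact spaces. Hence it is scattered, and every function on it is Baire one.
Moreover, $L^{(\xi)}\neq\emptyset$ for all $\xi<\omega_1$. Let $f=1$ on the sets
$L^{(\xi)}\smallsetminus L^{(\xi+1)}$ with $\xi$ odd, and let $f=0$ elsewhere on
$Y$. As an extension by zero from $L$, it is Baire one on $Y$. Every neighborhood
of a point of $L^{(\xi+1)}$ meets both $L^{(\xi)}\smallsetminus L^{(\xi+1)}$ and
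$L^{(\xi+1)}\smallsetminus L^{(\xi+2)}$, and $f$ takes different values on these two
sets. By induction,
\[
P^\xi(f,1/2)\supseteq L^{(\xi)}\neq\emptyset\quad\text{for all }\xi<\omega_1.
\]
Thus (a) fails.
\end{proof}

In particular, let $Y$ be the topological sum of the ordinal intervals
$[0,\omega^\alpha]$, $\alpha<\omega_1$, or of uncountably many copies of $[0,1]$.
Then $Y$ is locally compact and completely metrizable, and the answer to (II) is
negative for some normal space containing $Y$ as a closed subspace. An example of
this kind also follows from Corollary \ref{C1} and the locally compact metrizable
counterexample to (I) in \cite{KM2}.

\end{document}
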